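\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pat}{\mathcal{P}}

\title{Periodic points in avoshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salo introduced the avoshifts for inductive intervals as a class of multidimensional subshifts whose languages can be computed without appeal to periodic points. We prove that every nonempty such avoshift on $\Z^d$ nevertheless has a periodic point. This was known under the stronger assumption that the avo property holds for all convex sets. We construct a flag of tilted subgroups around which legal patterns can be thickened by local rules. The existence of such a flag is a conjugacy invariant, and by itself it implies that there is a periodic point and that the language is decidable. We also give an avoshift on $\Z^2$ which is not conjugate to any convex avoshift, and in which neither the semilinear nor the automatic points are dense.
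\end{abstract}

\section{Introduction}

Fix a finite alphabet $\Sigma$. A \emph{subshift of finite type} (SFT) is the set of all points of $\Sigma^{\Z^d}$ that avoid a given finite list of finite patterns. A point is \emph{periodic} if its orbit under translations is finite. For $d=1$ every nonempty SFT has a periodic point. For $d\geq 2$ this is false, and emptiness is undecidable \cite{Be66}.

The two failures are linked by Wang's algorithm \cite{Wa61}, which computes the language of any SFT with dense periodic points. Several well-behaved classes have this property, among them group shifts \cite{KiSc88} and subshifts with topological strong spatial mixing \cite{Br18}.

In \cite{Sa24}, Salo found a common generalization whose decidability has a different source. A subshift is an \emph{avoshift} for a family of shapes if, on each shape, a bounded part of a valid pattern determines the symbols that can be added at the origin. The shapes used there are the \emph{inductive intervals}, which appear when space is filled cell by cell, row by row and layer by layer. These avoshifts are SFTs with decidable language, but their periodic points need not be dense, and \cite{Sa24} leaves their dynamics open. In the sequel \cite{Sa25}, Salo proves that periodic points exist if the avo property is assumed for \emph{all convex sets}. We call these subshifts \emph{convex avoshifts}, and reserve the unqualified word for inductive intervals.

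Our main result removes the additional assumption.

\begin{theorem}
\label{thm:Main}
For every $d$, every nonempty avoshift on $\Z^d$ has a periodic point.
\end{theorem}

In tiling terms, the proof shows that any finite list of rules defining a nonempty SFT without periodic points permits a pattern on an inductive interval that cannot be completed. Dworkin and Shieh \cite{DwSh95} call such patterns deceptions. Allowing more general shapes, they showed that deceptions are unavoidable for aperiodic tile sets in the plane, and under additional conditions in three dimensions.

The avo property is not preserved by conjugacy, and \cite{Sa24} asks for a natural invariant replacement. Our proof goes through one. We call an SFT \emph{thickenable} if there is a full flag of subgroups of $\Z^d$ such that legal patterns around each of them can be made as thick as we like by local rules (Definition~\ref{def:Thickenable}).

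\begin{theorem}
\label{thm:Class}
Every avoshift on $\Z^d$ is thickenable. If $X$ is a thickenable SFT, then
\begin{itemize}
\item every SFT that is conjugate to $X$, or is a retract of $X$, is thickenable,
\item $X$ is empty or has a periodic point, and
\item the language of $X$ is decidable, uniformly in its forbidden patterns.
\end{itemize}
\end{theorem}

The next result shows that Theorem~\ref{thm:Main} cannot be reduced to the convex case by recoding. It also supplies an example sought in \cite{Sa24}: an avoshift whose language cannot be certified by semilinear or automatic points.

\begin{theorem}
\label{thm:Example}
There is an avoshift $X$ on $\Z^2$ which is not conjugate to any convex avoshift, and a symbol which occurs in $X$ but in no automatic point of $X$, in any base. In particular the semilinear points are not dense in $X$.
\end{theorem}

Let us describe the proof of Theorem~\ref{thm:Main}. Adding periodic layers one at a time does not work, as the period may grow at every step. The remedy in \cite{Sa25} is to tilt the layers, so that each is obtained from the previous ones by a nondeterministic cellular automaton. A similar use of tilting goes back to Boyle and Kitchens \cite{BoKi99}. For convex avoshifts the tilted layers again form a convex avoshift, and one can induct. Our hypothesis says nothing directly about tilted sets, and restrictions to other directions need not even be sofic.

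We keep the tilt but induct on a different statement. We construct local maps which enlarge the region where a point is legal. They may overwrite symbols, but only close to a forbidden pattern. This restriction lets us switch such a map on in the middle of a legal region without creating a seam. We can then run infinitely many of them, one for each layer, with starting places staggered along a tilted subgroup.

Sections~\ref{sec:Repairs} and~\ref{sec:Flag} contain this construction. Theorems~\ref{thm:Main} and~\ref{thm:Class} are deduced in Section~\ref{sec:Thickenable}, and Theorem~\ref{thm:Example} is proved in Section~\ref{sec:Example}. Section~\ref{sec:Discussion} lists the problems we leave open.

\section{Definitions}

A \emph{point} is an element of $\Sigma^{\Z^d}$. We write $e_1,\dots,e_d$ for the standard basis, and put
\[ H_k=\langle e_1,\dots,e_k\rangle,\qquad B_t=[-t,t]^d\cap\Z^d,\qquad B_t^k=B_t\cap H_k. \]
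The \emph{translate} by $v$ of a map on points is its conjugate by the shift that moves the origin to $v$.

Let $\pat$ be a finite set of patterns with nonempty finite domains, and let $m\geq1$ bound the diameters of these domains in the maximum norm. An \emph{error} of a point $x$ is a set $E\subset\Z^d$ such that $x|E$ is a translate of a pattern in $\pat$. It is an error \emph{in} $D$ if $E\subset D$, and $x$ is \emph{legal on} $D$ if it has no error in $D$. The SFT $X_\pat$ consists of the points without errors.

An \emph{inductive interval} is a set
\[ C=\bigcup_{k=1}^d\,(H_{k-1}+I_ke_k), \]
where each $I_k$ is one of $\emptyset$, $[-n,-1]$, $[1,n]$, $(-\infty,-1]$, $[1,\infty)$. A subshift $X$ is \emph{avo} for a set $C\not\ni\vec0$ if there is a finite $B\subset C$ with the following property: whenever $x,x'\in X$ agree on $B$, some point of $X$ agrees with $x$ on $C$ and with $x'$ at the origin. It is an \emph{avoshift} if it is avo for all inductive intervals. It is a \emph{convex avoshift} if it is avo for all $C$ such that both $C$ and $C\cup\{\vec0\}$ are intersections of $\Z^d$ with real convex sets.

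Only finitely many shapes will matter.

\begin{definition}
For $0\leq k\leq d$, a \emph{$k$-background} is an inductive interval in which $I_1,\dots,I_k$ are empty and every other $I_l$ has at most $m$ elements. The set $\pat$ is \emph{complete} if for every $0$-background $C$, every point that is legal on $C$ agrees on $C$ with a point of $X_\pat$.
\end{definition}

A $k$-background is disjoint from $H_k$ and invariant under it. The only $d$-background is $\emptyset$. Adding to a $(k+1)$-background up to $m$ consecutive cosets of $H_k$ in $H_{k+1}$, directly below or directly above $H_k$, gives a $k$-background. Completeness for $C=\emptyset$ says that $X_\pat\neq\emptyset$.

We use the following consequence of \cite[Theorem~1.1]{Sa24}, where it is phrased as being uniformly SFT on inductive intervals.

\begin{theorem}[Salo]
\label{thm:Salo}
Every nonempty avoshift on $\Z^d$ equals $X_\pat$ for some complete $\pat$.
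\end{theorem}

\section{Repairs}
\label{sec:Repairs}

In this section and the next, $\pat$ is a fixed complete set of patterns.

\begin{definition}
Let $L\leq\Z^d$, and let $D,D'\subset\Omega\subset\Z^d$ be $L$-invariant. An \emph{$(L,\Omega)$-repair from $D$ to $D'$} is a map $R:\Sigma^{\Z^d}\to\Sigma^{\Z^d}$ commuting with $L$ for which there is a \emph{radius} $\rho$ such that, for all $x$:
\begin{itemize}
\item[(R1)] $R(x)_v$ depends only on $v$ and $x|(v+B_\rho)$;
\item[(R2)] if $R(x)_v\neq x_v$, then $v+B_\rho$ contains an error of $x$ in $\Omega$;
\item[(R3)] if $E$ is an error of $R(x)$ in $D'$, then $E+B_\rho$ contains an error of $x$ in $D$.
\end{itemize}
The \emph{support} of $R$ is the set of cells that it changes in some point.
\end{definition}

Properties (R1) and (R2) are preserved by composition, the radii being added. For (R2), note that an error of $R(x)$ is either an error of $x$ or contains a changed cell. They are also preserved if we \emph{restrict} $R$ to an $L$-invariant set, meaning that cells outside the set keep their original symbols. Restricting to $D'$ preserves (R3) as well, so we always assume that the support lies in $D'$.

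To verify (R3) for a map assembled from other repairs, we sometimes assume that $x$ is legal on $D$ and show that the image is legal on $D'$. This suffices when the exclusion of any one error uses (R2) and (R3) a bounded number of times. Read backwards, such an argument leads from an error in $D'$ to an error in $D$ in boundedly many steps of bounded length.

\begin{definition}
A subgroup $L\leq H_k$ is \emph{good in $H_k$} if for every $t$ there is $T\geq t$, called a \emph{threshold for $t$}, with the following property. For every $k$-background $C$ and every $T'$ there is an $(L,C\cup H_k)$-repair
\[ \text{from}\quad C\cup(L+B_T^k)\quad\text{to}\quad C\cup(L+B_{T'}^k) \]
with support in $H_k\setminus(L+B_t^k)$.
\end{definition}

The radius may depend on $T'$, but the threshold may not. The definition is unchanged if balls are taken in another norm. The group $H_k$ is good in itself, by the identity map.

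Our first lemma thickens several layers together.

\begin{lemma}
\label{lem:Stack}
Let $L$ be good in $H_k$, where $k<d$. Let $C$ be a $(k+1)$-background, and let $A$ be a union of $m$ consecutive cosets of $H_k$ in $H_{k+1}$. For every $t$ there is $T$ such that for every $T'$ there is an $(L,C\cup A)$-repair
\[ \text{from}\quad C\cup(A\cap(L+B_T))\quad\text{to}\quad C\cup(A\cap(L+B_{T'})) \]
with support in $A\setminus(L+B_t)$.
\end{lemma}

\begin{proof}
After translating and adjusting constants, we may assume that $t\geq m$ and that $A$ consists of the layers $H_k+je_{k+1}$ with $1\leq j\leq m$. Write $A_j(a)=L+B_a^k+je_{k+1}$, and let $C_j$ be the union of $C$ and the layers $1,\dots,j-1$. This is a translate of a $k$-background.

Put $t_m=t$. For $j=m,\dots,1$, let $T_j$ be a threshold for $t_j$ and put $t_{j-1}=T_j+m$. Let $T=T_1$ and $D=C\cup\bigcup_jA_j(T)$. Given $T'$, put $T'_m=T'$. For $j=m,\dots,1$, choose a repair $R_j$ from $C_j\cup A_j(T_j)$ to $C_j\cup A_j(T'_j)$ which changes only cells of layer $j$ outside $A_j(t_j)$. Let $\rho_j$ be its radius, and put $T'_{j-1}=T'_j+\rho_j+m$.

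We show by induction that $R_j\circ\dots\circ R_1$ satisfies (R3) from $D$ to
\[ D_j=C\cup A_1(T'_j)\cup\dots\cup A_j(T'_j). \]
This is trivial for $D_0=C$. Let $E$ be an error in $D_j$ after $R_j$ has acted. If $E$ misses layer $j$, it was already an error in $D_{j-1}$. Otherwise, before $R_j$ acted there was an error $E'\subset E+B_{\rho_j}$ in $C_j\cup A_j(T_j)$. If $E'$ misses layer $j$, it lies in $D_{j-1}$ by the choice of $T'_{j-1}$. If it meets layer $j$, its cells in any layer $l<j$ lie in $A_l(T_j+m)\subset A_l(t_l)$. These cells have not been changed, so $E'$ is an error of the original point in $D$.
\end{proof}

To prove that a subgroup is good, we will extend patterns in one direction until they follow a larger subgroup that is already known to be good.

\begin{definition}
Let $L\leq H_k$ and $u\in H_k$, and let $s:\Z^d\to\Z$ be a homomorphism with $s(L)=0$ and $s(u)=1$. Let $n_s$ be the largest difference of two values of $s$ on the domain of a pattern in $\pat$. For an $(L+\Z u)$-invariant set $K\subset H_k$, write
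\[ K[a,b]=\{v\in K: a\leq s(v)\leq b\}. \]
We say that $L$ \emph{sweeps $K$ along $(u,s)$} if there is $T$ such that for every $k$-background $C$ and every $\ell$ there is an $(L,C\cup H_k)$-repair from $C\cup(L+B_T^k)$ to $C\cup K[-n_s,\ell]$ with support in $K[1,\ell]$.
\end{definition}

It is important that a single set $K$ suffices in the next lemma. The tilt will be chosen after $K$, so we could not meet a demand for arbitrarily thick sets.

\begin{lemma}
\label{lem:SweepGood}
Suppose that $L+\Z u$ is good in $H_k$, with threshold $T_0$ for $t=0$, and that $K\supset L+\Z u+B^k_{T_0}$. If $L$ sweeps $K$ along both $(u,s)$ and $(-u,-s)$, then $L$ is good in $H_k$.
\end{lemma}

\begin{proof}
Fix $t$. As there are finitely many backgrounds, we may also fix $C$. Write $L^+=L+\Z u$, and let $T_1$ be a threshold of $L^+$ for $t$. Choose a repair $R_1$ from $C\cup(L^++B^k_{T_0})$ to $C\cup(L^++B^k_{T_1})$ supported in $H_k$, and let $\rho_1$ be its radius.

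Let $T_2$ serve as the constant of both sweeps. Choose $p>n_s$ such that $|s|<p$ on $B^k_{T_2}$ and on $B^k_{t+\rho_1}$. Choose $T\geq t+\rho_1$ such that $L+B^k_T$ contains $L\pm pu+B^k_{T_2}$ and
\[ K_0=(L^++B^k_{T_0})\cap\{|s|\leq p\}. \]
Put $D=C\cup(L+B_T^k)$.

For a given $\ell$, translate the two sweeps of length $\ell$ by $pu$ and $-pu$ respectively, and let $S$ be their composition. Neither changes a cell in the source or target of the other, and neither changes a cell with $|s|\leq p$. An error of $S(x)$ in
\[ D_\ell=C\cup\big((L^++B^k_{T_0})\cap\{|s|\leq\ell\}\big) \]
lies either in one of the two targets or in the unchanged set $C\cup K_0$. Thus $S$ satisfies (R3) from $D$ to $D_\ell$.

Now let $T'$ be given. Choose a repair $R_2$ from $C\cup(L^++B^k_{T_1})$ to $C\cup(L^++B^k_{T'})$ supported in $H_k\setminus(L^++B^k_t)$. The maps $R_1$ and $R_2$ do not depend on $\ell$. Hence, for large $\ell$, the map $R_2\circ R_1\circ S$ satisfies (R3) from $D$ to $C\cup(L+B^k_{T'})$.

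Finally, restore the original symbols on $L+B^k_t$. Only $R_1$ can have changed a cell $v$ there. If it did, then by (R2) the ball $v+B_{\rho_1}$ contains an error of $S(x)$ in $C\cup(L+B^k_{t+\rho_1})$. As $S$ does not change this set, it is an error of $x$ in $D$. So the restoration preserves (R3).
\end{proof}

\section{Constructing a flag of good subgroups}
\label{sec:Flag}

We now pass from $H_k$ to $H_{k+1}$. Fix a basis $u_1,\dots,u_k$ of $H_k$ and a vector $w\in\pm e_{k+1}+H_k$. In the next two lemmas, coordinates and the maximum norm refer to the basis
\[ u_1,\dots,u_k,\;w,\;e_{k+2},\dots,e_d. \]
Let $r\geq1$ bound the diameter of an error in this norm. Write $j(v)$ for the $w$-coordinate of $v$, and call $H_k+hw$ \emph{layer $h$}. The layers met by an error lie among $m+1$ consecutive ones. Put
\[ J=\{1-m,\dots,0\},\qquad J^+=J\cup\{1\}. \]
If $C$ is a $(k+1)$-background, then $C\cup(H_k+Jw)$ is the translate by $w$ of a $k$-background. In both proofs we fix $C$, and for $A\subset H_{k+1}$ we abbreviate ``legal on $C\cup A$'' to ``legal on $A$''. Constants can afterwards be made common to all $C$.

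Both sweeps repeat one operation: thicken the last $m$ layers, and then build a new layer on top of them. We begin with the case where the pieces are finite.

\begin{lemma}
\label{lem:FirstSweep}
Suppose that $\{\vec0\}$ is good in $H_k$. Let $y(v)$ be the largest absolute value of a coordinate of $v$ at $u_1,\dots,u_k$, with $y=0$ if $k=0$. For every $\tau$, the group $\{\vec0\}$ sweeps $K=\{v\in H_{k+1}:y(v)\leq\tau\}$ along $(w,j)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Stack} there is $\alpha\geq\tau$ such that for every $\beta$ there is a repair $W$ of the layers $J$, from $\{y\leq\alpha\}$ to $\{y\leq\beta\}$, which does not change $\{y\leq\tau\}$.

Let $F$ be the finite set $\{y\leq\alpha\}$ in layer $1$, and let $C'=C\cup(H_k+Jw)$. Given a point $x$, call a filling of $F$ \emph{admissible} if together with $x|C'$ it has no error in $C'\cup F$ that meets $F$. Let $\Gamma$ replace $x|F$ by the first admissible filling, if there is one and $x|F$ is not itself admissible. Otherwise $\Gamma$ does nothing. This map satisfies (R1) and (R2).

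By completeness, an admissible filling exists if $x$ is legal on $C'$. Admissibility depends on finitely many cells, so by compactness it is enough that $x$ be legal on the part of $C'$ within some distance $\beta\geq\alpha$ of the origin. Choose $W$ for this $\beta$, and put $\Phi=\Gamma\circ W$. If $x$ is legal on $\{y\leq\alpha\}$ in the layers $J$, then $\Phi(x)$ is legal on $\{y\leq\alpha\}$ in the layers $J^+$.

Let $\Phi_h$ be the translate of $\Phi$ by $hw$, and consider $\Phi_\ell\circ\dots\circ\Phi_0$. Suppose $x$ is legal on $\{y\leq\alpha\}$ in the layers $-m,\dots,0$. A cell of $K$ in layer $h+1$ can be changed only by $\Phi_h$. An error in $C\cup K[-m,\ell]$ whose highest layer is $h+1\geq1$ is therefore excluded by the legality obtained at step $h$. The other errors consist of unchanged cells. Restricting to $K[1,\ell]$ gives the sweep.
\end{proof}

In the main case the pieces are infinite, and each new layer is built by a recursion that must start somewhere. We start it well behind the place where the previous layer started. This is the origin of the tilt.

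\begin{lemma}
\label{lem:TiltedSweep}
Let $0\leq i<k$, $L=\langle u_1,\dots,u_i\rangle$ and $u=u_{i+1}$. Suppose that $L$ and $L+\Z u$ are good in $H_k$. Let $s(v)$ be the $u$-coordinate of $v$, and let $y(v)$ be the largest absolute value of its coordinates at $u_{i+2},\dots,u_k$, or $0$ if there are none. Given $\tau$, put $K=\{v\in H_{k+1}:y(v)\leq\tau\}$. Then for all sufficiently large even $N$, the group $L+\Z(w-Nu)$ sweeps $K$ along $(u,s+Nj)$.
\end{lemma}

\begin{proof}
For a set $I$ of integers, write
\[ [I;a,b;c]=\{v\in H_{k+1}: j(v)\in I,\ a\leq s(v)\leq b,\ y(v)\leq c\}. \]

\emph{Step 1: the constants.} Apply Lemma~\ref{lem:Stack} to $L+\Z u$. It gives $\alpha\geq\tau$ such that the layers $J$ can be repaired from $\{y\leq\alpha\}$ to any $\{y\leq\beta\}$ without changing $\{y\leq\tau\}$.

Since $L$ is good, there are $\gamma\geq\alpha+r$ and a repair $R$ of layer $1$, commuting with $L$ and with background $C\cup(H_k+Jw)$, from
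\[ Q=[\{1\};-\gamma,\gamma;\gamma]\quad\text{to}\quad Q'=[\{1\};-3\gamma,3\gamma;3\gamma], \]
which does not change $[\{1\};-\alpha-r,\alpha+r;\alpha+r]$. Let $\rho$ be its radius and put $\beta=3\gamma+\rho+r$. Let $W$ be the repair of the layers $J$ for this $\beta$, and let $\rho'$ be its radius. Put $c=\beta+\rho'+r$. Finally let $N=2M$ with $M\geq c$, and write
\[ w'=w-Nu,\qquad \sigma=s+Nj. \]

\emph{Step 2: one layer.} Let $W^+$ be the restriction of $W$ to $\{s\geq0\}$, and $G$ the restriction of $R$ to $\{s>0\}$. For $n\geq0$ put $p_n=-M+n(\gamma+1)$, and let $G_n$ be the translate of $G$ by $p_nu$. Define
\[ \Phi=\cdots\circ G_2\circ G_1\circ G_0\circ W^+. \]
This makes sense because $G_n$ changes only cells with $s>p_n$. The changes made by $G_n$ depend only on cells with $s\leq p_n+3\gamma+\rho$. Consequently,
\begin{equation}
\label{eq:Lookahead}
\Phi(x)|\{s\leq p\}\text{ depends only on }x|\{s\leq p+c\}\text{, for every }p.
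\end{equation}

Let $Z=[J^+;-4M,M;M]$. We claim that
\begin{equation}
\label{eq:OneLayer}
\begin{gathered}
\text{if $x$ is legal on $Z$ and on $[J;-M,b;\alpha]$,}\\
\text{then $\Phi(x)$ is legal on $[J^+;-3M,b-c;\alpha]$.}
\end{gathered}
\end{equation}

Put $x'=W^+(x)$ and $b'=b-\rho'-r$. By (R2) and legality on $Z$, the map $W$ changes no cell of $x$ with $-r\leq s<0$. So $x'$ agrees with $W(x)$ on $\{s\geq-r\}$, and by (R3) it is legal on $[J;-r,b';\beta]$. It is also legal on $[J;-4M,-1;\beta]$, where it agrees with $x$. Errors have diameter at most $r$, so
\begin{equation}
\label{eq:Wide}
x'\text{ is legal on }[J;-4M,b';\beta].
\end{equation}

For a subset $F$ of layer $1$, an \emph{error at $F$} will mean an error in $C\cup(H_k+Jw)\cup F$ that meets $F$. The point $x'$ has no error at $Q+p_0u$, since such an error would lie in an unchanged part of $C\cup Z$.

Suppose that $p_n+\beta\leq b'$, and that there is no error at $Q+p_nu$ before $G_n$ acts. Then applying the translate of $R$ by $p_nu$ would leave no error at $Q'+p_nu$. Indeed, (R3) traces such an error back either to an error at $Q+p_nu$, or to one in $C\cup[J;p_n-\beta,p_n+\beta;\beta]$, and the latter is excluded by \eqref{eq:Wide}. The map $G_n$ agrees with this translate of $R$ on both of the sets
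\[ Q+p_{n+1}u\qquad\text{and}\qquad F_n=[\{1\};p_n-r,p_{n+1};\alpha], \]
which are contained in $Q'+p_nu$. So $G_n$ leaves no error at either of them. The later maps do not change $F_n$. By induction, $\Phi(x)$ has no error at $F_n$ whenever $p_n+\beta\leq b'$.

Now let $E$ be an error of $\Phi(x)$ in $C\cup[J^+;-3M,b-c;\alpha]$. By \eqref{eq:Wide} it meets layer $1$. Let $a$ be the largest value of $s$ on its cells in that layer. If $a\leq-M$, then $E$ lies in an unchanged part of $C\cup Z$. Otherwise $p_n<a\leq p_{n+1}$ for some $n$. Then $E$ is an error at $F_n$, and $p_n+\beta\leq b-c+\beta=b'$. Both cases are impossible, which proves \eqref{eq:OneLayer}.

\emph{Step 3: all layers.} Let $\Phi_h$ be the translate of $\Phi$ by $hw'$, and let $s_h=s+Nh$ be the correspondingly translated coordinate. The map $\Phi_h$ changes only cells in the layers $h+J^+$ with $s_h>-M$. In particular, no $\Phi_{h'}$ with $h'<h$ changes a cell with $s_h\leq M$. For $a\leq h$ put
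\[ \Psi_{a,h}=\Phi_h\circ\dots\circ\Phi_a. \]

The points $x$ and $\Phi_{a-1}(x)$ agree on $\{s_a\leq M\}$. By \eqref{eq:Lookahead}, the points $\Psi_{a,h}(x)$ and $\Psi_{a-1,h}(x)$ agree on
\[ \{s_a\leq M-(h-a+1)c\}\supset\{s_h\leq(h-a)M\}. \]
Hence the limit $\Psi(x)$ of $\Psi_{a,h}(x)$, as $a\to-\infty$ and $h\to\infty$, exists. The map $\Psi$ commutes with $L+\Z w'$.

From now on $K[\cdot,\cdot]$ refers to $\sigma$. As $W$ does not change $K$, a cell of $K$ in layer $h+1$ can be changed only by $\Phi_h$. This requires $s_h>-M$, that is, $\sigma>M$. Let $S_\ell$ be the restriction of $\Psi$ to $K[1,\ell]$. It agrees with $\Psi$ on $C\cup K[-n_\sigma,\ell]$.

To compute $\Psi(x)_v$ for $v\in K[1,\ell]$, we may use $\Psi_{a,h}$ with $h=j(v)-1$ and $h-a$ bounded in terms of $\ell$. In each of its stages only boundedly many of the maps $G_n$ are relevant. So $S_\ell$ satisfies (R1), and it satisfies (R2) for $\Omega=C\cup H_{k+1}$.

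Choose $T\geq n_\sigma$, independently of $\ell$, such that
\[ D=\{v\in H_{k+1}:|\sigma(v)|\leq T,\ y(v)\leq T\} \]
contains $Z$ and $K[-n_\sigma,M]$. The set $D$ is invariant under $L+\Z w'$ and lies within bounded distance of this group. Suppose that $x$ is legal on $D$. When $\Phi_h$ is about to act, the set $Z+hw'$ is still unchanged. We can therefore iterate \eqref{eq:OneLayer}, starting from $b=M$ and replacing $b$ by $b-c+2M$ at each stage. This gives
\begin{equation}
\label{eq:Many}
\Psi_{a,h}(x)\text{ is legal on }hw'+[J^+;-3M,(h-a)M;\alpha].
\end{equation}

Let $E$ be an error of $\Psi(x)$ in $C\cup K[-n_\sigma,\ell]$. It cannot lie in the unchanged set $C\cup K[-n_\sigma,M]$, so it has a cell in $K$ with $\sigma>M$. Let $h+1$ be its highest layer. The cell just mentioned has $s_h\geq\sigma-N>-M$, while a cell in the highest layer has $s_h=\sigma-N\leq\ell-N$. Thus
\[ E\subset C\cup\big(hw'+[J^+;-3M,\ell;\tau]\big). \]
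No cell of $E$ changes after stage $h$, so this contradicts \eqref{eq:Many} once $(h-a)M\geq\ell$. For a given $E$, the number of stages and of maps $G_n$ used in this argument is bounded in terms of $\ell$. Hence $S_\ell$ satisfies (R3) from $C\cup D$ to $C\cup K[-n_\sigma,\ell]$.
\end{proof}

\begin{theorem}
\label{thm:Flag}
For every $k\leq d$ there is a basis $u_1,\dots,u_k$ of $H_k$ such that all the groups $L_i=\langle u_1,\dots,u_i\rangle$, $0\leq i\leq k$, are good in $H_k$.
\end{theorem}

\begin{proof}
The case $k=0$ is trivial. Given such a basis for $H_k$, we choose vectors $w_k,\dots,w_0\in e_{k+1}+H_k$ in this order, so that $L_i+\Z w_i$ is good in $H_{k+1}$. We start with $w_k=e_{k+1}$, for which this group is $H_{k+1}$.

Suppose $w=w_{i+1}$ has been chosen, and let $T_0$ be a threshold of $L_{i+1}+\Z w$ for $t=0$. In Lemma~\ref{lem:TiltedSweep}, take $\tau$ so large that $K\supset L_{i+1}+\Z w+B^{k+1}_{T_0}$. Apply the lemma to $(u_{i+1},w)$ and also to $(-u_{i+1},-w)$, with the same large $N$. Both applications concern the same set $K$ and the same group $L_i+\Z w_i$, where
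\[ w_i=w_{i+1}-Nu_{i+1}, \]
and they give sweeps in opposite directions. By Lemma~\ref{lem:SweepGood}, this group is good in $H_{k+1}$.

At the end $\Z w_0$ is good. Lemma~\ref{lem:FirstSweep} for $w_0$ and $-w_0$, followed by Lemma~\ref{lem:SweepGood}, shows that $\{\vec0\}$ is good in $H_{k+1}$. Since $w_0-w_i\in L_i$, the basis $w_0,u_1,\dots,u_k$ has the required property.
\end{proof}

\section{Thickenable subshifts}
\label{sec:Thickenable}

Properties (R2) and (R3) were needed for the induction. For the applications a weaker conclusion is enough.

\begin{definition}
\label{def:Thickenable}
An SFT $X_\pat$ is \emph{thickenable} if $\Z^d$ has a basis $u_1,\dots,u_d$ such that the following holds for each $L_i=\langle u_1,\dots,u_i\rangle$ with $0\leq i<d$. For every $t$ there is $T$ such that for every $T'$ there is a map $R$, commuting with $L_i$ and satisfying (R1), with the property that whenever $x$ is legal on $L_i+B_T$, the point $R(x)$ is legal on $L_i+B_{T'}$ and agrees with $x$ on $L_i+B_t$.
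\end{definition}

By Theorems~\ref{thm:Salo} and~\ref{thm:Flag}, nonempty avoshifts are thickenable. The empty SFT is thickenable by compactness. Theorems~\ref{thm:Main} and~\ref{thm:Class} thus follow from the next three propositions.

Recall that $Y$ is a \emph{retract} of $X$ if there are block maps $\psi:Y\to X$ and $\phi:X\to Y$ with $\phi\circ\psi=\mathrm{id}$.

\begin{proposition}
If an SFT $Y$ is a retract of a thickenable SFT $X$, then $Y$ is thickenable. In particular, thickenability is a conjugacy invariant and does not depend on the choice of forbidden patterns.
\end{proposition}

\begin{proof}
Extend the local rules of $\phi$ and $\psi$ arbitrarily to the full shifts. By compactness there is $a$, larger than their radii, with two properties. If $y$ is legal for $Y$ on $v+B_a$, then $\psi(y)$ has no error containing $v$, and $\phi(\psi(y))_v=y_v$. If $x$ is legal for $X$ on $v+B_a$, then $\phi(x)$ has no error containing $v$.

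If $R$ works for $X$ with the numbers $t+a\leq T$ and $T'+a$, then $\phi\circ R\circ\psi$ works for $Y$ with the numbers $t$, $T+a$ and $T'$.
\end{proof}

\begin{proposition}
\label{prop:Periodic}
A nonempty thickenable SFT $X$ has a periodic point.
\end{proposition}

\begin{proof}
We show by induction on $i$ that some $x\in X$ is fixed by a finite-index subgroup $\Lambda$ of $L_i$. For $i=0$ any point will do.

For the step, let $T$ be the number given for $L_{i+1}$ and $t=0$, and put $K=L_{i+1}+B_T$. If $i+1=d$, put $K=\Z^d$. Let $s$ be the $u_{i+1}$-coordinate. The set $K[0,n_s]$ consists of finitely many $\Lambda$-orbits. Hence there are $a,b$ with $b-a>n_s$ such that $x|K[b,b+n_s]$ is the translate of $x|K[a,a+n_s]$ by $(b-a)u_{i+1}$.

Repeat $x|\{a\leq s<b\}$ along this vector. The resulting point $x'$ is legal on $K$ and is fixed by
\[ \Lambda'=\Lambda+\Z(b-a)u_{i+1}. \]
If $i+1=d$ we are done. Otherwise, for every $T'$ we obtain a point $R(x')$ that is fixed by $\Lambda'$ and legal on $L_{i+1}+B_{T'}$. A limit point as $T'\to\infty$ lies in $X$ and is fixed by $\Lambda'$.
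\end{proof}

\begin{proposition}
There is an algorithm which, given forbidden patterns for a thickenable SFT $X$ and a finite pattern $P$, decides whether $P$ occurs in $X$.
\end{proposition}

\begin{proof}
Given a basis of $\Z^d$, let $r\geq1$ bound the diameter of an error in its maximum norm. Let $Q_i(T)$ be the set of vectors whose coordinates after the $i$th have absolute value at most $T$.

A \emph{certificate} consists of a basis, numbers $T_0,\dots,T_d$ and maps $R_0,\dots,R_{d-1}$, subject to the following conditions. The domain of $P$ lies in $Q_0(T_d)$, and $T_i\geq T_{i+1}+r$. Each $R_i$ satisfies (R1), commutes with $L_i$ and is supported in $Q_i(3T_i)$. Whenever $x$ is legal on $Q_i(T_i)$, the point $R_i(x)$ is legal on $Q_i(3T_i)$ and agrees with $x$ on $Q_i(T_{i+1}+r)$.

A certificate exists because $X$ is thickenable. Each $R_i$ is given by finitely many local rules, and modulo $L_i$ it has finitely many conditions to meet. By compactness, each true condition already follows from legality on a finite set. So certificates are recursively enumerable, and we can find one.

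We claim that $P$ occurs in $X$ if and only if it extends to a legal pattern on the finite set $Q_0(T_0)$. It suffices to turn a point $x$ that is legal on $Q_i(T_i)$ into a point that is legal on $Q_{i+1}(T_{i+1})$, without changing $Q_0(T_d)$.

Let $s$ be the $u_{i+1}$-coordinate and $q=T_i+1$. Apply the restriction of $R_i$ to $\{s>0\}$. The result is legal on $Q_i(T_i)+qu_{i+1}$ and on $Q_{i+1}(T_{i+1})\cap\{-r\leq s\leq q\}$. Continue with the translates of this map by $qu_{i+1},2qu_{i+1},\dots$. The limit $x^+$ is legal on $Q_{i+1}(T_{i+1})\cap\{s\geq-r\}$ and agrees with $x$ on $Q_i(T_{i+1}+r)$. Construct $x^-$ symmetrically. The point equal to $x^+$ on $\{s\geq0\}$ and to $x^-$ on $\{s<0\}$ is as required.
\end{proof}

\begin{remark}
For the existence of a periodic point, completeness is needed only for backgrounds in which $I_d$ is empty or negative. Restrict all definitions to these backgrounds. Theorem~\ref{thm:Flag} still holds for $k\leq d-1$. In the last dimension, Lemmas~\ref{lem:FirstSweep} and~\ref{lem:TiltedSweep} still give the sweeps with $w\in e_d+H_{d-1}$.

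Choose the flag of $\Z^d$ from the top down, so that the set swept by each group contains the source of the sweep of the next larger group. Then go up the flag, alternating a long sweep with the pigeonhole step of Proposition~\ref{prop:Periodic}.
\end{remark}

\section{An avoshift without dense automatic points}
\label{sec:Example}

A point of $\Sigma^{\Z^2}$ is \emph{$b$-automatic} if the positions of each symbol are recognized by a finite automaton that reads the signs and the base-$b$ digits of both coordinates in parallel. Relations recognized in this way include addition and order, and are closed under first-order definitions \cite{BHMV94}. In particular, semilinear points are automatic.

Cassaigne, Ollinger and Torres-Avil\'es \cite{CaOlTo17} constructed a Turing machine which never halts, acts bijectively on its configurations, moves its head one cell at each step, and has no periodic configuration, even when configurations are considered up to translation. Fix such a machine. For a computation, let $\theta(n)$ be the first time at which the head is at distance $n$ from its starting cell. The following is a standard crossing sequence argument; compare \cite{Je14}.

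\begin{lemma}
\label{lem:Slow}
In every computation, $\theta(n)$ is finite for all $n$, and $\theta(n)/n\to\infty$.
\end{lemma}

\begin{proof}
A computation in which the head stays in a bounded region would reach a periodic configuration. So $\theta(n)$ is finite.

Suppose that $\theta(n)\leq cn$ for infinitely many $n$, say with the head ending on the right. Up to time $\theta(n)$, at least $n/2$ of the $n$ cell boundaries on its way are crossed at most $2c$ times. For large $n$, two of them have the same crossing sequence. Replace the initial tape word between them by $p$ copies of itself. In the new computation, all boundaries between copies have this crossing sequence.

The position of a crossing in that sequence determines what the machine does until it next crosses such a boundary, and it determines the position of that next crossing. So the sequence of states and scanned symbols has periodic stretches of bounded period whose length tends to infinity with $p$. In the limit we get a two-sided computation in which this sequence is periodic. The head is unbounded, so it drifts and visits every cell. The sequence then determines the whole tape at all times. This gives a configuration that is periodic up to translation, a contradiction.
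\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Example}]
Let each cell of $\Z$ carry a tape symbol together with $\rightarrow$, $\leftarrow$ or a state $q$. Allow only the adjacent pairs $\rightarrow\rightarrow$, $\rightarrow q$, $q\leftarrow$ and $\leftarrow\leftarrow$. This defines an SFT $Y$ whose points have at most one head. The machine induces an automorphism $f$ of $Y$, fixing the points without a head. Let $X$ consist of the planar points whose rows, from bottom to top, form an orbit of $f$.

The subshift $X$ is an avoshift. For an inductive interval with $I_2=\emptyset$, this holds because the rows range over the nearest-neighbor SFT $Y$. If $I_2\neq\emptyset$, the local rule of $f$ or $f^{-1}$ determines the symbol at the origin.

Suppose that a $b$-automatic point of $X$ contains a head. Then the graph of $\theta$, for the computation starting at row $0$, is recognized by a finite automaton. By the pumping lemma, $\theta(n)$ has only boundedly many more digits than $n$. Thus $\theta(n)=O(n)$, contrary to Lemma~\ref{lem:Slow}.

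Now let $X'$ be any convex avoshift on $\Z^2$. For $0\leq i\leq n$, the sets
\[ \big([0,n)\times(-\infty,0)\big)\cup\big([0,i)\times\{0\}\big) \]
are convex subsets of $\Z^2$. Applying the avo property one cell at a time shows that, in the restriction of $X'$ to $[0,n)\times\Z$, boundedly many past rows determine the possible next rows. So this restriction is a one-dimensional SFT. If $X$ were conjugate to $X'$, the columns of $X$ would therefore form a sofic shift.

By Lemma~\ref{lem:Slow}, there is no bound on the number of visits of the head to a cell. A sofic shift containing words with arbitrarily many head symbols contains a periodic point with a head symbol. In the corresponding computation the head returns to one cell at bounded intervals, so it stays in a bounded region. This contradicts Lemma~\ref{lem:Slow}.
\end{proof}

\section{Discussion and future work}
\label{sec:Discussion}

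\subsection{Strong irreducibility}

A strongly irreducible SFT on $\Z^d$ with one periodic point has dense periodic points \cite{CeCo12}. So every strongly irreducible thickenable SFT, and in particular every strongly irreducible avoshift, has dense periodic points. Whether strong irreducibility alone gives a periodic point in a $\Z^3$-SFT is a well-known question \cite[Problem~7.5]{Ho25}, and we have not settled it. Strong irreducibility provides extensions of thick patterns, but we do not know how to choose them by local rules.

\subsection{Other groups and fewer signs}

Avoshifts are defined in \cite{Sa24} on all polycyclic groups, while our theorem covers only $\Z^d$. The proof uses that the staggered starting places of the layers form a subgroup, and that the resulting flag is transverse to the layers. We do not know whether an avoshift on the Heisenberg group can lack periodic points.

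We also used both signs on each of the first $d-1$ axes. For $d\geq3$, we do not know whether a periodic point exists if legal patterns are only assumed to extend from inductive intervals whose axis intervals are all empty or negative.

\end{document}
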